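\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ci}{\mathrm i}
\newcommand{\dbar}{\bar\partial}
\newcommand{\zb}{{\bar z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{\bf A Short Existence Proof for the Yang-Mills-Higgs Equations on Orbifold Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

In this paper we give a short, self-contained proof of the existence theorem on which Nasatyr and Steer base their study of orbifold Higgs bundles \cite[theorem 3.3]{ns95}. The theorem says that a polystable Higgs pair $(A,\phi)$ on a Hermitian rank 2 $V$-bundle $E$ over an orbifold Riemann surface can be moved, by a complex gauge transformation of determinant 1, to a solution of the Yang-Mills-Higgs equations
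\begin{equation}\label{ymh}
F_A+[\phi,\phi^*]=-\pi\ci\,c_1(E)\,\Omega\, I,\qquad \dbar_A\phi=0,
\end{equation}
and that this solution is unique up to unitary gauge. The precise statement is Theorem \ref{main}.

Nasatyr and Steer use uniformisation and Fox's theorem to pass to a smooth finite cover, where they quote Hitchin's theorem \cite[theorem 4.3]{hi87}. Hitchin's proof, like Donaldson's for $\phi=0$ \cite{do83}, rests on Uhlenbeck's compactness theorem \cite{uh82}. The other standard routes are the continuity method of Uhlenbeck and Yau \cite{uy86,lt95} and Simpson's heat-flow argument \cite{si88}. Both use the regularity theorem for weakly holomorphic subbundles \cite{uy86,po05}. So do the recent treatments \cite{wyy26,xyy26}, while the iteration of \cite{csz26} takes its uniform estimate from \cite[proposition 5.3]{si88}. (For parabolic Higgs bundles see \cite{si90,ko93}, and for orbifolds with $\phi=0$ see \cite{fs92,fa22}.)

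Most of those papers allow any rank or dimension. We use a continuity method too, and show that for rank 2 over a curve each of its three hard steps can be replaced by a few lines. Write the unknown metric as $Hh$, with $H$ fixed and $\det h=1$.
\begin{enumerate}
\item \emph{Finding a destabilising projection.} Uhlenbeck and Yau take limits of rescaled fractional powers $h^\sigma$ and then let $\sigma\to0$. Simpson rescales $\log h$ and uses a functional calculus for Sobolev sections to show that the limit has constant eigenvalues. We divide $h$ \emph{pointwise} by its trace. If $h$ blows up, a limit of $p=h/\tr h$ has trace 1 and determinant 0, so it is already a projection. One identity (Lemma \ref{identity}) shows that this limit exists, is weakly holomorphic and $\phi$-invariant, and destabilises. The same identity proves uniqueness.
\item \emph{Regularity of the projection.} A Neumann series produces a holomorphic section of its image (Lemma \ref{weak}), and the regularity theorem is not needed.
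\item \emph{Bounds on derivatives.} On a curve the equation prescribes $\dbar(h^{-1}\partial h)$ in terms of $h$ alone. All derivatives of $h$ are therefore controlled by Cauchy's formula, with no non-linear gradient estimate (Proposition \ref{higher}).
\end{enumerate}
No covering, gauge-fixing, heat flow or Donaldson functional appears. The analytic tools are the implicit function theorem and textbook linear theory, as listed in \S\ref{orb}.

The first section states the theorem and derives two curvature identities. The second proves two lemmas of linear analysis. The third solves the equations; its main step is Proposition \ref{bound}, the one point of the existence proof at which stability enters.

\medskip
\emph{Acknowledgements.} The plan of perturbing the equation and extracting a subbundle from unbounded solutions is due to Uhlenbeck and Yau \cite{uy86}. Its rank 2 picture, in which the metrics run out to a section of $\mathbb P(E)$, is described by Donaldson in \cite{do22}. Choosing the background metric so that the path has a starting point is a device of L\"ubke and Teleman \cite[lemma 3.2.1]{lt95}, and the openness argument is the usual one (compare \cite{jw16}). Perturbations algebraic in $h$ also occur in work of Wang, Yang and Yau (see \cite[theorem 1.1]{csz26}). Lemmas \ref{degree} and \ref{mean} are standard. Lemma \ref{identity} is the familiar inequality for $\log\tr h$ \cite[lemma 3.1]{si88} with the discarded term retained. The integral equation in Lemma \ref{weak} comes from the theory of generalised analytic functions \cite{ve62}. What is offered here is the use of $h/\tr h$ to pass to the limit, and the short proof that results from combining it with these ideas.

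\section{Higgs $V$-Bundles and the Yang-Mills-Higgs Equations}

This section fixes notation, states the theorem and turns it into a problem about Hermitian metrics.

\subsection{Orbifold Riemann Surfaces}\label{orb}

Throughout, $M$ is a closed, connected orbifold Riemann surface with a volume form $\Omega$ of total volume 1. Integrals of functions over $M$ are taken against $\Omega$, and $*\Omega=1$. Each point has a neighbourhood $U/\Z_\alpha$, where $U$ is a \textsc{uniformising disc} with coordinate $z$, and $\alpha=1$ except at finitely many points. Over such a neighbourhood a $V$-bundle is a $\Z_\alpha$-equivariant bundle on $U$. Sections, metrics and sub-$V$-bundles are the equivariant ones, and their regularity is measured on $U$. We write
\[
\Omega=\ci\rho\,dz\wedge d\zb,\qquad \Delta=-\rho^{-1}\partial_\zb\partial_z .
\]

We use the following linear facts, where $L^2_k$ is the Sobolev space with $k$ derivatives in $L^2$. The first two hold on $M$ for the same reasons as on a closed surface, using a partition of unity on uniformising discs (compare \cite{ba56}).
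\begin{itemize}
\item[(a)] The inclusion $L^2_1\subset L^2$ is compact, $L^2_{k+2}\subset C^k$, and $L^2_k$ is a Banach algebra for $k\ge2$.
\item[(b)] A connexion Laplacian plus a smooth term of order zero is Fredholm of index zero from $L^2_{k+2}$ to $L^2_k$. In particular, if $\int w=0$ then $\Delta u=w$ has a solution with $\sup|u|\le c\|w\|_{L^2}$, where $c$ depends only on $(M,\Omega)$.
\item[(c)] For compactly supported $f\in L^{4/3}(\C)$, the Cauchy transform $Tf=(\pi z)^{-1}*f$ satisfies $\partial_\zb Tf=f$ and $\|Tf\|_{L^4}\le c_0\|f\|_{L^{4/3}}$, with $c_0$ an absolute constant. This is the Hardy-Littlewood-Sobolev inequality \cite[chapter V, theorem 1]{st70}.
\end{itemize}

\subsection{The Existence Theorem}

Let $E\to M$ be a rank 2 $V$-bundle with Hermitian metric $H_E$, and put $\Lambda=\Lambda^2E$. A \textsc{Higgs pair} $(A,\phi)$ consists of a unitary connexion and a trace-free $\End(E)$-valued $(1,0)$-form with $\dbar_A\phi=0$. It has \textsc{fixed determinant} if $A$ induces on $\Lambda$ a given connexion of curvature $-2\pi\ci\,c_1(E)\Omega$. It is \textsc{Yang-Mills-Higgs} if it satisfies \eqref{ymh}.

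A \textsc{Higgs sub-$V$-bundle} is a $\phi$-invariant holomorphic line sub-$V$-bundle $L\subset E$. The pair is \textsc{stable} if $c_1(L)<\frac12c_1(E)$ for all such $L$. It is \textsc{polystable} if it is stable or if $E$ is the direct sum of two Higgs sub-$V$-bundles of equal degree.

The group $\mathcal G^c$ of smooth complex automorphisms of $E$ acts on pairs: $g(A,\phi)$ has $\dbar$-operator $g\dbar_Ag^{-1}$ and Higgs field $g\phi g^{-1}$. The unitary automorphisms form the subgroup $\mathcal G$.

\begin{theorem}[Nasatyr-Steer]\label{main}
Let $(A,\phi)$ be a polystable Higgs pair on $E$ with fixed determinant.
\begin{enumerate}
\item There is $g\in\mathcal G^c$ of determinant 1 such that $g(A,\phi)$ is Yang-Mills-Higgs.
\item If $g_1$ and $g_2$ are two such elements then $g_2=ug_1s$, where $u\in\mathcal G$, $s\in\mathcal G^c$ fixes $(A,\phi)$, and $\det u=\det s=1$. In particular $g_2(A,\phi)=ug_1(A,\phi)$. If $(A,\phi)$ is stable then we can take $s=I$.
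\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis $\chi(M)<0$ made in \cite{ns95} will not be needed. For a polystable pair which is not stable, the uniqueness asserted there has to be read as in part 2: a reducible solution is fixed by the non-unitary element $\mathrm{diag}(2,\frac12)$, so $s$ cannot be omitted.
\end{remark}

\subsection{Varying the Metric}

From now on the holomorphic structure $\dbar=\dbar_A$ and the field $\phi$ are fixed. A \textsc{metric} means a Hermitian metric on $E$ inducing the same metric on $\Lambda$ as $H_E$. For a metric $H$, with Chern curvature $F_H$, set
\[
R(H)=\ci*(F_H+[\phi,\phi^*])-\pi c_1(E)I,
\]
where the adjoint is taken with respect to $H$. Then $R(H)$ is $H$-self-adjoint and trace-free. An element $g\in\mathcal G^c$ of determinant 1 is an isometry from the metric $H_g=H_E(g\,\cdot,g\,\cdot)$ to $H_E$, so
\begin{equation}\label{translate}
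g(A,\phi)\text{ is Yang-Mills-Higgs}\iff R(H_g)=0 .
\end{equation}

Given one metric $H$, the others are $Hh=H(h\,\cdot,\cdot)$, where $h$ is $H$-self-adjoint and positive with $\det h=1$. Such an $h$ is also self-adjoint and positive for $Hh$. Since $H_Eh=H_g$ for $g=h^{1/2}$, part 1 of the theorem amounts to finding a metric with $R=0$.

Let $\nabla$ be the connexion on $\End(E)$ induced by the Chern connexion of $H$, and write $\phi=\Phi\,dz$ locally. Passing from $H$ to $Hh$ adds $h^{-1}\nabla_zh\,dz$ to the Chern connexion and replaces $\Phi^*$ by $h^{-1}\Phi^*h$. Hence
\begin{equation}\label{change}
\rho\bigl(R(Hh)-R(H)\bigr)=-\nabla_\zb(h^{-1}\nabla_zh)+\bigl[\Phi,h^{-1}[\Phi^*,h]\bigr].
\end{equation}
For an endomorphism $u$ put $D''u=\dbar u+[\phi,u]$. Norms are taken with respect to $H$, with $|X|^2=\tr XX^*$ and $|X\,d\zb+Y\,dz|^2=\rho^{-1}(|X|^2+|Y|^2)$. If $u$ is self-adjoint then
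\begin{equation}\label{adjoint}
\nabla_zu=(\nabla_\zb u)^*\qquad\text{and}\qquad[\Phi^*,u]=[u,\Phi]^* .
\end{equation}

\begin{lemma}\label{degree}
If $q$ is the $H$-orthogonal projection onto a Higgs sub-$V$-bundle $L$ then
\[
\int\tr\bigl(qR(H)\bigr)-\int|D''q|^2=2\pi\bigl(c_1(L)-\tfrac12c_1(E)\bigr).
\]
\end{lemma}
\begin{proof}
The curvature of a holomorphic line subbundle is given by the Gauss equation $\ci*F_L=\tr(q\,\ci*F_H)-|\dbar q|^2$ \cite[\S I.6]{ko87}, and $\int\ci*F_L=2\pi c_1(L)$. In a unitary frame whose first vector spans $L$, the matrix $\Phi$ is upper triangular. If $b$ is its off-diagonal entry then $\tr(q[\Phi,\Phi^*])=|b|^2=|[\Phi,q]|^2$, so the terms involving $\phi$ cancel.
\end{proof}

\begin{lemma}\label{identity}
Let $H$ and $Hh$ be metrics, and put $w=\log\tr h$ and $p=h/\tr h$. Then
\[
\tr\bigl(p\,(R(Hh)-R(H))\bigr)=\Delta w+\bigl|(D''p)\,p^{-1/2}\bigr|^2 .
\]
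\end{lemma}
\begin{proof}
Since $h=e^wp$, we have $h^{-1}\nabla_zh=(\partial_zw)I+p^{-1}\nabla_zp$ and $h^{-1}[\Phi^*,h]=p^{-1}[\Phi^*,p]$. Multiply \eqref{change} by $p$ and take the trace. As $\tr p=1$, the Leibniz rule turns the right-hand side into
\[
-\partial_\zb\partial_zw-\partial_\zb\partial_z\tr p+\tr\bigl((\nabla_\zb p)\,p^{-1}\nabla_zp\bigr)+\tr\bigl([p,\Phi]\,p^{-1}[\Phi^*,p]\bigr).
\]
The first term is $\rho\Delta w$ and the second is zero. By \eqref{adjoint} the last two add up to $\rho|(D''p)p^{-1/2}|^2$.
\end{proof}

\section{Two Lemmas of Linear Analysis}

The first lemma will show that metrics which degenerate at one point degenerate almost everywhere. The second will identify their limit.

\subsection{Almost Subharmonic Functions}

\begin{lemma}\label{mean}
For each $C>0$ there is $C'$ such that every smooth real function $w$ on $M$ with $\Delta w\le C$ satisfies $\int(\max w-w)\le C'$.
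\end{lemma}
\begin{proof}
We may assume $\int w=0$, and must then bound $\max w$. Since $\int\Delta w=0$, we have $\|\Delta w\|_{L^1}\le2C$. With $u$ as in (b),
\[
\|w\|_{L^2}^2=\int w\,\Delta u=\int u\,\Delta w\le2Cc\,\|w\|_{L^2},
\]
so $\|w\|_{L^2}\le2Cc$. Choose finitely many uniformising discs, with $\rho$ and $\rho^{-1}$ bounded on each, such that the concentric discs of half the radius cover $M$. On each disc $w+C(\sup\rho)|z|^2$ is subharmonic and bounded in $L^2$. The mean value inequality bounds it above on the smaller disc.
\end{proof}

\subsection{Weakly Holomorphic Line Sub-$V$-Bundles}

\begin{lemma}\label{weak}
Suppose that $q\in L^2_1(\End(E))$ is almost everywhere an $H$-orthogonal projection of rank 1, and that $(D''q)q=0$. Then $q$ agrees almost everywhere with the orthogonal projection onto a Higgs sub-$V$-bundle.
\end{lemma}
\begin{proof}
Take a holomorphic frame over a uniformising disc $U$ about any given point, and use the Euclidean norm on matrices. Then $q$ is a bounded matrix function and $\beta=\partial_\zb q$ lies in $L^2$. By hypothesis $\beta q=0$, so differentiating $q^2=q$ gives $\beta=q\beta$.

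Shrink $U$ until $c_0\|\beta\|_{L^2(U)}\le\frac13$, and extend $\beta$ by zero outside $U$. By (c) and H\"older's inequality, $f\mapsto T(\beta f)$ has norm at most $\frac13$ on matrix functions in $L^4(U)$. The Neumann series therefore solves $f+T(\beta f)=I$, and the solution satisfies
\[
\partial_\zb f=-\beta f,\qquad\|f-I\|_{L^4(U)}\le\tfrac12\|I\|_{L^4(U)} .
\]
As $\frac12|I|<1$, there is a set of positive measure on which $|f-I|<1$, and there $f$ is invertible. Thus $qf$ is not zero. On the other hand
\[
\partial_\zb(qf)=\beta f-q\beta f=0 .
\]
(To justify the product rule, mollify $q$. The mollifications converge locally in $L^2_1$ and boundedly almost everywhere, while $f\in L^4$ and $\partial_\zb f\in L^{4/3}$.)

By Weyl's lemma, a non-zero column of $qf$ is a holomorphic section, and it lies in the image of $q$ almost everywhere. After its isolated zeros are divided out, it spans a holomorphic line subbundle over $U$ whose orthogonal projection is a smooth representative of $q$. Continuous representatives are unique, so these projections are $\Z_\alpha$-equivariant and agree on overlaps. They define a holomorphic line sub-$V$-bundle, which is $\phi$-invariant because $(I-q)\phi q=[\phi,q]q=0$.
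\end{proof}

\section{Solving the Yang-Mills-Higgs Equations}

We now prove Theorem \ref{main}. Write $h^\circ=h-\frac12(\tr h)I$ for the trace-free part of $h$. Fix a background metric $H$, to be specified in \S\ref{exist}, and consider for $t\in[0,1]$ the equation
\begin{equation}\label{path}
R(Hh)+t\,h^\circ=0 .
\end{equation}
A \textsc{solution} is always $H$-self-adjoint, positive and of determinant 1, and is smooth unless we say otherwise. We want a solution with $t=0$.

\subsection{The Uniform Bound}

\begin{proposition}\label{bound}
If $(A,\phi)$ is stable then the solutions of \eqref{path} are bounded in $C^0$ and in $L^2_1$, uniformly in $t$.
\end{proposition}
\begin{proof}
For a solution $h$, define $w$ and $p$ as in Lemma \ref{identity} and put $B=(D''p)p^{-1/2}$. Since $\tr(ph^\circ)=|h^\circ|^2/\tr h\ge0$, that lemma gives
\begin{equation}\label{key}
\Delta w+|B|^2\le-\tr\bigl(pR(H)\bigr).
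\end{equation}
As $0<p<I$, the right-hand side is at most a constant $C$ independent of $h$ and $t$. So $\Delta w\le C$ and, on integrating, $\int|B|^2\le C$. From $D''p=Bp^{1/2}$ and \eqref{adjoint} it follows that $p$ is bounded in $L^2_1$. Now
\[
\det p=e^{-2w}\qquad\text{and}\qquad h=p/\sqrt{\det p},
\]
so both assertions follow once $w$ is bounded above.

Suppose instead that there are solutions $h_j$ with $\max w_j\to\infty$. By Lemma \ref{mean}, for fixed $N$ and large $j$ the set $\{w_j\le N\}$ has volume at most $C'/(\max w_j-N)$. Hence $\det p_j\to0$ in measure. By (a) we can pass to a subsequence for which $p_j\to p$ weakly in $L^2_1$ and almost everywhere, and $B_j\to B$ weakly in $L^2$.

The limit $p$ is self-adjoint with trace 1 and determinant 0, so it is an orthogonal projection of rank 1. In particular $p_j^{1/2}\to p$ boundedly almost everywhere, and the equation $D''p_j=B_jp_j^{1/2}$ has the weak limit $D''p=Bp$. The complementary projection $q=I-p$ therefore satisfies
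\[
(D''q)q=-Bpq=0\qquad\text{and}\qquad|D''q|\le|B| .
\]
By Lemma \ref{weak}, $q$ is the projection onto a Higgs sub-$V$-bundle $L$. Integrating \eqref{key} and using $\tr R(H)=0$, we find
\[
\int|D''q|^2\le\int|B|^2\le\liminf\int|B_j|^2\le-\int\tr\bigl(pR(H)\bigr)=\int\tr\bigl(qR(H)\bigr).
\]
By Lemma \ref{degree} this says $c_1(L)\ge\frac12c_1(E)$, contradicting stability.
\end{proof}

\subsection{Higher Derivatives}

\begin{proposition}\label{higher}
Every $C^2$ solution of \eqref{path} is smooth. If $(A,\phi)$ is stable then the solutions are bounded in each $C^k$, uniformly in $t\in[0,1]$.
\end{proposition}
\begin{proof}
Work in a holomorphic frame over a uniformising disc and put $a=h^{-1}\nabla_zh$. By \eqref{change} and \eqref{adjoint},
\begin{equation}\label{system}
\partial_\zb a=G,\qquad\nabla_zh=ha,\qquad\nabla_\zb h=a^*h,
\end{equation}
where $G=\rho(R(H)+th^\circ)+[\Phi,h^{-1}[\Phi^*,h]]$. Since $h^{-1}=(\tr h)I-h$, the entries of $G$ are polynomials in $t$ and the entries of $h$, with smooth coefficients.

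Let $\chi$ be a cut-off function equal to 1 on a smaller disc. If $h$ is $C^k$ then so is $T(\chi G)$, with a corresponding bound on the disc, because $1/z$ is locally integrable. The difference $a-T(\chi G)$ is holomorphic on the smaller disc, so on compact subsets all its derivatives are bounded in terms of its $L^2$ norm. Thus $a$ is $C^k$ there, and by \eqref{system} $h$ is $C^{k+1}$.

Covering $M$ by finitely many such compact subsets, we obtain a bound for $\|h\|_{C^{k+1}}$ in terms of $\|h\|_{C^k}$ and $\|h\|_{L^2_1}$, for every $k\ge0$. Both claims follow by induction, the second starting from Proposition \ref{bound}.
\end{proof}

\subsection{Deforming a Solution}

\begin{proposition}\label{open}
If \eqref{path} has a solution for some $t_1\in(0,1]$ then it has one for every $t\in[0,1]$ near $t_1$.
\end{proposition}
\begin{proof}
Let $h$ be the solution and put $H_1=Hh$. In this proof, connexions, adjoints and norms refer to $H_1$. Let $S$ be the real $V$-bundle of trace-free self-adjoint endomorphisms. For a section $\eta$ of $S$ we have a metric $H_1e^\eta=H(he^\eta)$, and we set
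\[
\Psi(t,\eta)=e^{\eta/2}\bigl(R(H_1e^\eta)+t\,(he^\eta)^\circ\bigr)e^{-\eta/2}.
\]
The middle factor is trace-free and self-adjoint for $H_1e^\eta$, and $e^{\eta/2}$ is an isometry from that metric to $H_1$. So $\Psi$ takes values in $S$. By (a) and \eqref{change} it is a smooth map $\R\times L^2_4(S)\to L^2_2(S)$.

The middle factor vanishes at $(t_1,0)$, so by \eqref{change} the derivative of $\Psi$ in $\eta$ at that point is
\[
P\eta=\rho^{-1}\bigl(-\nabla_\zb\nabla_z\eta+[\Phi,[\Phi^*,\eta]]\bigr)+t_1(h\eta)^\circ .
\]
Integrating by parts and using \eqref{adjoint},
\[
\int\tr(\eta\,P\eta)=\int|D''\eta|^2+t_1\int\tr(\eta h\eta).
\]
Since $h$ is positive, this is positive unless $\eta=0$, so $P$ is injective. It differs from $\frac12\nabla^*\nabla$ by a term of order zero, and is therefore an isomorphism by (b). For $t$ near $t_1$ the implicit function theorem gives $\eta\in L^2_4\subset C^2$ with $\Psi(t,\eta)=0$. Then $he^\eta$ solves \eqref{path}, and it is smooth by Proposition \ref{higher}.
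\end{proof}

\subsection{Existence and Uniqueness}\label{exist}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Suppose first that $(A,\phi)$ is stable. Put $R_E=R(H_E)$ and
\[
h_1=\bigl(1+\tfrac12\tr R_E^2\bigr)^{1/2}I-R_E .
\]
Where $R_E$ has eigenvalues $\pm r$, those of $h_1$ are $\sqrt{1+r^2}\mp r$. So $h_1$ is positive of determinant 1, and $h_1^\circ=-R_E$. Take $H=H_Eh_1^{-1}$ as the background metric. Then $h_1$ solves \eqref{path} for $t=1$.

The set of $t\in[0,1]$ for which \eqref{path} has a solution is thus non-empty. It is closed, by Proposition \ref{higher} and the Arzel\`a-Ascoli theorem (a limit of solutions is positive because it has determinant 1). Its least element is 0, by Proposition \ref{open}. This gives a metric with $R=0$, as required.

If $(A,\phi)$ is polystable but not stable then $E=L_1\oplus L_2$, with $\phi$ diagonal and $c_1(L_1)=\frac12c_1(E)$. Multiplying a Hermitian metric on $L_1$ by $e^u$ adds $\Delta u$ to $\ci*F_{L_1}$, so by (b) we can arrange that $\ci*F_{L_1}=\pi c_1(E)$. The induced Hermitian metric on $L_2\cong L_1^*\Lambda$ has the same curvature. The orthogonal sum is a metric for which $[\phi,\phi^*]=0$, and hence $R=0$.
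\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
Put $H=H_{g_1}$ and $Hh=H_{g_2}$. By \eqref{translate}, $R(H)=R(Hh)=0$, so integrating the identity of Lemma \ref{identity} gives $D''p=0$. Thus $p$ is holomorphic and commutes with $\phi$. Its determinant is a holomorphic function on $M$, hence constant. It follows that $h=p/\sqrt{\det p}$ has constant eigenvalues, and that $h$ and
\[
s=h^{1/2}=(h+I)/\sqrt{\tr h+2}
\]
are holomorphic and commute with $\phi$. So $s$ has determinant 1 and fixes $(A,\phi)$. It is an isometry from $H_{g_2}$ to $H_{g_1}$, and therefore $u=g_2s^{-1}g_1^{-1}$ is unitary of determinant 1.

Finally, if $s\ne I$ then its two eigenbundles are complementary Higgs sub-$V$-bundles. One of them has degree at least $\frac12c_1(E)$, so $(A,\phi)$ is not stable.
\end{proof}

\end{document}
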